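\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\innp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The aggregation equation beyond blow-up]{The aggregation equation with Newtonian potential beyond blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bounded densities blow up in finite time under the inviscid aggregation equation with Newtonian potential. In the plane they can be continued as measures. We prove that for a Baire-generic bounded initial density, and for a Baire-generic aggregation patch, this continuation is unique for all time and carries no defect measure. It is the vanishing viscosity limit on every time interval, however the viscous solutions are continued past their own blow-up. For the same data, the viscous blow-up time converges to the inviscid one.
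\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:Intro}

\noindent This paper concerns nonnegative solutions on $\R^2$ of the aggregation equation with Newtonian potential and viscosity $\nu\ge0$,
\begin{align*}
(AG_\nu)\quad
\left\{
\begin{array}{l}
\partial_t\rho^\nu+\dv(\rho^\nu v^\nu)=\nu\Delta\rho^\nu,\\
v^\nu=K*\rho^\nu,\qquad K(x)=-x/(2\pi|x|^2),\\
\rho^\nu(0)=\rho_0.
\end{array}
\right.
\end{align*}
For $\nu>0$ this is the parabolic-elliptic Keller-Segel system. Given $\rho_0\in L^1\cap L^\infty$, let $T_\nu$ be the maximal time of existence of the bounded solution. Then $T_0=1/\norm{\rho_0}_{L^\infty}$ (see \cite{BLL}).

Cozzi, Gie and Kelliher \cite{CGK} proved that $\rho^\nu\to\rho^0$ on $[0,T]$ for $T<T_0$, for compactly supported data in $C^\alpha$, $\alpha>1$. They also raised the question of how the viscous and inviscid times of existence compare. The aggregates that the equation is meant to describe only appear from time $T_0$ on, and our subject is the vanishing viscosity limit at these later times.

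Global measure solutions, which satisfy the equation up to a defect measure carried by their atoms, were constructed by Poupaud \cite{Poupaud}. The viscous case was developed by Dolbeault and Schmeiser \cite{DS} and by Luckhaus, Sugiyama and Vel\'azquez \cite{LSV}. These constructions use compactness and do not give uniqueness. Well-posed continuations are available in one dimension \cite{NPS}, for radial solutions through a reduction to the Burgers equation \cite{BGL}, and for semiconvex potentials \cite{CDFLS}, a class that excludes the Newtonian one. Without radial symmetry, we know of no earlier result giving uniqueness for $(AG_0)$, or convergence of the whole family $(\rho^\nu)$, after the blow-up of a bounded density.

Our main result, Theorem \ref{T:Main}, gives both for generic data. Fix $\Lambda>0$ and give the set of integrable functions $0\le\rho_0\le\Lambda$ the $L^1$ metric. For every $\rho_0$ in a dense $G_\delta$ subset, $(AG_0)$ has exactly one global measure solution $\rho^0$, its defect measure vanishes, and
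\begin{align*}
(VV)_\infty:\quad
\rho^\nu\to\rho^0\text{ in }C([0,T];\mathcal M)\text{ for every }T<\infty,
\qquad T_\nu\to T_0\qquad\text{as }\nu\to0.
\end{align*}
Here $\mathcal M$ is the set of finite nonnegative measures with the narrow topology, and $\rho^\nu$ is any measure solution of $(AG_\nu)$. The same holds within the class of aggregation patches.

In Section \ref{S:Viscous} we answer the question in \cite{CGK} by showing that $T_\nu\ge T_0$ for all data; this part is elementary. We then recall measure solutions and their compactness.

In Section \ref{S:Inviscid} we construct inviscid solutions made of a bounded density and finitely many Dirac masses, which absorb the density and merge with each other. We call these solutions regular.

In Section \ref{S:WS} we show that a regular solution is unique among all measure solutions. The density is not required to vanish or be constant near the atoms, in contrast with the uniqueness theorem for the vortex-wave system in \cite{LM}. We compare solutions at a resolution that deteriorates in time, in the spirit of the losing estimates of \cite{BC}, and that is coarser near the atoms. The case without atoms is related to the work of Nguyen and Serfaty \cite{NS}, who use a multiscale mollification metric to prove mean-field limits, allowing for collisions in the planar Coulomb case.

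A regular solution still breaks down when its density becomes unbounded. In Section \ref{S:Tame} we show that this can be prevented for all time by an arbitrarily small perturbation. We add a fine array of light atoms, and use a fixed point argument to remove from the initial density exactly the part that the atoms would fail to absorb in time.

In Section \ref{S:VV} we produce these atoms from bounded data and prove $(VV)_\infty$. The passage from a dense set of good data to a residual one is a known scheme, used by Lions \cite{Lions} for ordinary differential equations and by Galeati \cite{Galeati} for the 2D Euler equations. There the good data are the smooth ones. For $(AG_0)$ every nonzero smooth density blows up, and finding the good data is the main difficulty.

\bigskip

We use the following conventions. We set $K(0)=0$, write $\rho_t$ for $\rho(t)$, and identify a function $f$ with the measure $f\,dx$. Narrow convergence is convergence against bounded continuous functions, and $\dist$ is the bounded-Lipschitz metric, which induces it. If $f\in L^1\cap L^\infty$ then $K*f$ is bounded and log-Lipschitz, with divergence $-f$ (Lemma 8.1 of \cite{MB}). Finally, $\zeta$ is a fixed smooth, radial, nonincreasing function equal to $1$ on $B_1(0)$ and supported in $B_2(0)$.

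\section{The viscous problem}\label{S:Viscous}

\subsection{The time of existence}

The question in Section 5 of \cite{CGK} is posed, in any dimension and for data of either sign, for the more general equation
\begin{align}\label{e:GAG}
\partial_t\rho+v\cdot\nabla\rho=\sigma_2\rho^2+\nu\Delta\rho,\qquad v=\sigma_1\nabla\Delta^{-1}\rho .
\end{align}
It asks whether, for small $\nu$, viscous solutions last up to the inviscid blow-up time $T_0=1/\norm{(\sigma_2\rho_0)_+}_{L^\infty}\in(0,\infty]$. The maximum principle shows that they do so for every $\nu$.

\begin{prop}\label{P:Lifespan}
Let $\nu>0$ and $\rho_0\in L^1\cap L^\infty$. Then \eqref{e:GAG} has a bounded weak solution on $[0,T]$ for every $T<T_0$, and $\sigma_2\rho_t\le1/(T_0-t)$.
\end{prop}
\begin{proof}
Theorem 2.4 of \cite{CGK} gives a solution in $L^\infty_t(L^1\cap L^\infty)\cap L^2_tH^1$, with $\partial_t\rho\in L^2_tH^{-1}$, on any interval shorter than $1/\norm{\sigma_2\rho_0}_{L^\infty}$. It is therefore enough to bound $w=\sigma_2\rho$. Let $k(t)=1/(T_0-t)$, so that $k\ge0$ and $k'=k^2$. Then
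\[
(\partial_t+v\cdot\nabla-\nu\Delta)(w-k)=(w+k)(w-k).
\]
Pair this with $(w-k)_+\in L^2_tH^1$. Since $w$, $v$ and $\dv v$ are bounded, Gronwall's lemma gives $w\le k$. In the same way, $(\partial_t+v\cdot\nabla-\nu\Delta)w\ge0$ gives $w\ge-\norm{w(0)}_{L^\infty}$.
\end{proof}

\subsection{Measure solutions}

We return to $(AG_\nu)$ and symmetrize the nonlinear term as in \cite{Schochet,Poupaud}. Let
\[
H_\varphi(x,y)=\tfrac12K(x-y)\cdot(\nabla\varphi(x)-\nabla\varphi(y)),
\]
so that $|H_\varphi|\le C\norm{\nabla^2\varphi}_{L^\infty}$ and $H_\varphi(x,x)=0$.

\begin{definition}\label{D:Solution}
Let $\nu\ge0$. A solution to $(AG_\nu)$ on $[0,T]$ is a curve $\rho\in C([0,T];\mathcal M)$ together with a defect measure $D=D_t\,dt$, with values in the nonnegative symmetric matrices, such that
\begin{align}\label{e:Defect}
\tr D_t(dx)\le\frac1{4\pi}\,\rho_t(\{x\})\,\rho_t(dx)
\end{align}
and, for all $\varphi\in C_c^\infty(\R^2)$, in the sense of distributions in $t$,
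\begin{align}\label{e:Weak}
\frac d{dt}\int\varphi\,d\rho_t=\nu\int\Delta\varphi\,d\rho_t+\iint H_\varphi\,d\rho_t\,d\rho_t-\int\nabla^2\varphi:dD_t .
\end{align}
\end{definition}

Nonnegative bounded weak solutions are solutions in this sense, with $D=0$. By approximation, \eqref{e:Weak} holds for $\varphi\in C^2_b$, so the total mass $M$ is conserved. It also holds, with the extra term $\int\partial_t\varphi\,d\rho_t$, for the time-dependent test functions used below. The next lemma is essentially due to Poupaud.

\begin{lemma}\label{L:Compact}
Let $(\rho^n,D^n)$ solve $(AG_{\nu_n})$ on $[0,T]$, where $\nu_n\to\nu$, and suppose that $\rho^n_s$ converges narrowly for some $s$. Then a subsequence converges in $C([0,T];\mathcal M)$ to a solution to $(AG_\nu)$, whose defect measure dominates the narrow limit of $D^n$. Moreover, every $\rho_0\in\mathcal M$ is the initial value of a global solution, for every $\nu\ge0$.
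\end{lemma}
\begin{proof}
By \eqref{e:Weak}, $|\frac d{dt}\int\varphi\,d\rho^n_t|\le C\norm{\nabla^2\varphi}_{L^\infty}$. This gives equicontinuity and, with $\varphi=1-\zeta(\cdot/R)$, uniform tightness. So a subsequence converges to some $\rho$. The $D^n$ are tight by \eqref{e:Defect}.

Let $\theta_r(x,y)=\zeta((x-y)/r)$. The function $(1-\theta_r)H_\varphi$ is bounded and continuous, so its integral passes to the limit. Up to an error $O(r)$, the integral of $\theta_rH_\varphi$ equals $-\int\nabla^2\varphi:dD_t^{n,r}$, where
\[
D^{n,r}_t(dx)=\frac1{4\pi}\Big(\int_{y\ne x}\theta_r(x,y)\frac{(x-y)\otimes(x-y)}{|x-y|^2}\,\rho^n_t(dy)\Big)\rho^n_t(dx).
\]
We have $\tr(D^n_t+D_t^{n,r})\le\frac1{4\pi}(\int\theta_r(x,y)\rho^n_t(dy))\rho^n_t(dx)$. Let $n\to\infty$ and then $r\to0$ along subsequences. The limit $D$ of $D^n+D^{n,r}$ satisfies \eqref{e:Defect} and \eqref{e:Weak}.

The same argument applies to the global solutions of the equation with the smooth kernel $K(x)|x|^2/(|x|^2+n^{-2})$, and this gives existence.
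\end{proof}

\section{The inviscid problem}\label{S:Inviscid}

\begin{definition}\label{D:Regular}
A compactly supported measure in $\mathcal M$ is regular if it equals $f+\alpha$, with $f\in L^\infty$ and $\alpha$ a finite sum of Dirac masses. A solution to $(AG_0)$ on $[0,T]$ is regular if $D=0$, the measures $\rho_t=f_t+\alpha_t$ are regular with $f_t$ and the supports uniformly bounded, and the following holds. For each $s<T$ there is an interval $[s,s+h]$ on which
\[
\alpha_t=\sum_{j=1}^Nm_j(t)\delta_{x_j(t)},
\]
where $N\ge0$, the $x_j(t)$ are distinct, $m_j(t)>0$, and $x_j$, $m_j$ are Lipschitz.
\end{definition}

\begin{prop}\label{P:Regular}
Let $\rho_0=f_0+\alpha_0$ be regular and supported in $\overline B_R(0)$, and let $T<1/\norm{f_0}_{L^\infty}$. Then there is a regular solution on $[0,T]$, supported in $\overline B_R(0)$, with the following properties. If $x$ is not an atom of $\rho_t$, the trajectory of $v=K*\rho$ through $(t,x)$ extends back to time $0$ and stays at a positive distance from the atoms. Its initial point $Y_t(x)$ defines a homeomorphism of the complement of the atoms onto an open set $E_t$, and
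\begin{align}\label{e:Lagrangian}
f_t=\frac{f_0\circ Y_t}{1-t\,f_0\circ Y_t},\qquad (Y_t)_\#\,dx=(1-tf_0)\one_{E_t}\,dx .
\end{align}
Also, $|Y_t(x)|\ge|x|$ when $|x|>R$.
\end{prop}

Thus $E_t$ is the set of particles that have not been absorbed by an atom at time $t$.

\begin{proof}
We first work on a short interval $[0,h]$. Let $F=2\norm{f_0}_{L^\infty}+1$. Consider the triples $(f,(m_j),(x_j))$ in which $0\le f\le F$ is supported in $[0,h]\times\overline B_{R+1}(0)$, the functions $m_j$ and $x_j$ have the initial values given by $\alpha_0$ and Lipschitz constant at most $C_*$, and the $m_j$ are nondecreasing. This set is convex, and compact for the weak-$*$ topology in $f$ and the uniform topology in $m_j$, $x_j$. We take $C_*$ large and then $h$ small.

For such a triple, let $v=K*f+\sum_jm_jK(\cdot-x_j)$. It is locally log-Lipschitz away from the curves $x_j$. Along a trajectory $X$ near $x_j$,
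\begin{align}\label{e:Sink}
\frac d{dt}|X-x_j|^2=-\frac{m_j}\pi+O(|X-x_j|).
\end{align}
So a trajectory that comes close to $x_j$ hits it, while backward trajectories stay away from it. We let a trajectory follow $x_j$ once it has hit. This defines maps $X_t$ on $\R^2$. On the open set $E_t$ of points that have not hit, $X_t$ is a homeomorphism onto the complement of the points $x_j(t)$, with Jacobian $J_t=\exp(-\int_0^tf_s(X_s)\,ds)$. Hence
\[
(X_t)_\#\rho_0=\tilde f_t+\sum_j\tilde m_j(t)\delta_{x_j(t)},\qquad\tilde f_t(X_t)J_t=f_0 ,
\]
where $\tilde f\le F$ is supported in $\overline B_{R+1}(0)$. By \eqref{e:Sink}, the mass absorbed by $x_j$ during $[t,t+\tau]$ lies at time $t$ in a disc of area $(m_j(t)+o(1))\tau$. Therefore $0\le\tilde m_j'\le Fm_j$. Finally, set $\tilde x_j(t)=x_j(0)+\int_0^tv(s,x_j(s))\,ds$.

The map $(f,m,x)\mapsto(\tilde f,\tilde m,\tilde x)$ preserves our set. It is continuous because the maps $X_t$ converge pointwise when the triples converge: away from the $x_j$ this follows from Osgood's lemma, and near them from \eqref{e:Sink}. The Schauder-Tychonoff theorem gives a fixed point. For it, $\rho_t=(X_t)_\#\rho_0$ and $\partial_tX_t=(K*\rho_t)(X_t)$. Since $\iint|K(x-y)|\,d\rho_t\,d\rho_t$ is bounded, symmetrization gives \eqref{e:Weak} with $D=0$. Moreover $\partial_tJ_t=-f_t(X_t)J_t=-f_0$, which is \eqref{e:Lagrangian}.

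For convex $\varphi$ we have $H_\varphi\le0$. Taking $\varphi=(|x|-R)_+^3$ shows that the support stays in $\overline B_R(0)$. Hence $x\cdot v\le0$ for $|x|>R$, which gives the last assertion.

We now repeat the construction. The density is bounded up to time $T$ by \eqref{e:Lagrangian}, and the masses $m_j$ do not decrease. So the steps can accumulate at a time $t_c\le T$ only if the least distance between atoms has lower limit zero. In that case $\rho_t$ has a narrow limit as $t\uparrow t_c$, by \eqref{e:Weak}. This limit is a regular measure with fewer atoms, and we restart from it. This happens finitely many times. The atoms of $\rho_t$ accumulate only at atoms of $\rho_{t_c}$, so the statements about backward trajectories, and \eqref{e:Lagrangian}, remain true across $t_c$.
\end{proof}

\section{Weak-strong uniqueness}\label{S:WS}

\begin{theorem}\label{T:WS}
Let $\rho$ be a regular solution on $[0,T]$, and let $(\mu,D)$ be any solution to $(AG_0)$ with $\mu_0=\rho_0$. Then $\mu=\rho$ and $D=0$. If $\rho$ has no atoms, the same conclusion follows from $\mu_T=\rho_T$.
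\end{theorem}

We may restart at the last time up to which the two solutions agree. We therefore assume that $\rho_t=f_t+\sum_{j=1}^Nm_j(t)\delta_{x_j(t)}$ on all of $[0,T]$, with $m_j\ge m_*>0$. The scaling $(t,x)\mapsto(\ell^2t,\ell x)$ preserves masses and solutions, so we also assume that $|x_i-x_j|\ge10$ for $i\ne j$. Constants in this section depend only on $\rho$, and we often omit the time variable.

\subsection{Comparing solutions at a given resolution}

Let $\xi=\mu-\rho$, $z_j=x-x_j$, and $d(x)=\min(1,|z_1|,\dots,|z_N|)$. For small $\eps>0$, let $L=\log(1/\eps)$ and
\[
\om(x)=10^{-5}\eps^3\Big(1+\sum_j\frac1{|z_j|^2+\eps^2/64}\Big).
\]
This is the length below which we do not compare $\mu$ and $\rho$ near $x$. It is comparable to $\eps^3/\max(d,\eps)^2$, and
\begin{align}\label{e:omega}
\om\le\frac\eps{100},\qquad|\nabla\om|\le\frac1{100},\qquad|\nabla^2\om|\le\frac C\om,\qquad\int_{d<1}\om\,dx\le C\eps^3L .
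\end{align}
We call the discs $\{|z_j|\le\eps\}$ the cores. For $G\ge0$ let $G^\sharp(x)=\sup_{B(x,\om(x))}G$, and define
\[
G_\varphi=\om|\nabla\varphi|+\om^2|\nabla^2\varphi|,\qquad\norm\varphi_t=\int G_\varphi^\sharp\,dx .
\]
Note that $\om^2G_\varphi\le C\norm\varphi_t$ everywhere. Let $\mathcal T_t$ be the set of $\varphi\in C_c^2$ that are constant on each core. We use the quantities
\begin{gather*}
A(t)=\sup\{|\innp{\xi_t,\varphi}|:\varphi\in\mathcal T_t,\ \norm\varphi_t\le1\},\qquad
c_j=\innp{\xi,z_j\zeta(z_j/2)},\\
b_j=\int z_j\,\zeta(z_j/3\eps)\,d\mu,\qquad V_j=\int|z_j|^2\zeta(z_j/3\eps)\,d\mu .
\end{gather*}
For fixed $\eps$, $A$ is bounded, because $\norm\varphi_t$ controls $\nabla\varphi$ in $L^1\cap L^\infty$ and hence $\varphi$ in $L^\infty$. A measure $\gamma\ge0$ is called $C$-admissible if $\gamma(B(x,\om(x)))\le C\om(x)^2$ for all $x$. The facts we need about such measures are in Lemma \ref{L:Cover}, below.

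\begin{prop}\label{P:Step}
There are positive constants $C_1$, $\delta$, $\eps_*$ and $\Gamma>1$ with the following property. Suppose that $\eps\le\eps_*$ and that at time $s$, for all $j$,
\begin{align}\label{e:Close}
A\le\delta,\qquad|c_j|\le\eps^3,\qquad V_j\le C_1\eps^4 .
\end{align}
Then $A\le1$ on $[s,s']$, where $s'=\min(s+\delta/L,T)$, and \eqref{e:Close} holds at time $s'$ with $\Gamma\eps$ in place of $\eps$. Moreover, \eqref{e:Close} holds at time $0$ for all $\eps\le\eps_*$.
\end{prop}

\begin{proof}[\textbf{Proof of Theorem \ref{T:WS}}]
Fix $\bar\eps\le\eps_*$ and apply Proposition \ref{P:Step} successively with $\eps=\Gamma^{-n}\bar\eps,\dots,\Gamma^{-1}\bar\eps,\bar\eps$. The available time is
\[
\sum_{k=0}^n\frac{\delta}{\log(1/\bar\eps)+k\log\Gamma},
\]
which exceeds $T$ for large $n$. So for each $t$ there are arbitrarily small $\eps$ for which $A(t)\le1$. If $\varphi\in C_c^\infty$ is constant near each $x_j(t)$, then $\norm\varphi_t\le C(\varphi)\eps^3$, and hence $\innp{\xi_t,\varphi}=0$. Such functions are dense in $C_0(\R^2)$, so $\mu=\rho$.

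Now \eqref{e:Weak} gives $\int\nabla^2\varphi:dD=0$ for all $\varphi$. Taking $\varphi=|x|^2\zeta(x/R)$ and $R\to\infty$ gives $D=0$.

Reversing time changes the signs of $K$ and $D$. When $N=0$, neither sign is used in the proof of Proposition \ref{P:Step}. This gives the last assertion.
\end{proof}

\subsection{Proof of Proposition \ref{P:Step}}

Let
\[
P=\sup_{d(x)\ge2\eps}\ \om(x)^{-2}\int\zeta\Big(\frac{y-x}{\om(x)}\Big)\mu(dy).
\]
The integrand here, the function $\zeta(z_j/\eps)$, and the components of $z_j(\zeta(z_j/2)-\zeta(z_j/3\eps))$ all lie in $\mathcal T_t$. Their norms are at most $C\om(x)^2$, $C\eps^2$ and $C\eps^3L$, respectively. Since $f$ is bounded, it follows that
\begin{align}\label{e:Free}
\begin{gathered}
P\le C_0(1+A),\qquad\int\zeta(z_j/\eps)\,d\mu\ge m_*-C\eps^2A,\\
|b_j|\le|c_j|+C\eps^3L(1+A).
\end{gathered}
\end{align}
Let $[s,t_1]\subset[s,s']$ be the largest interval on which
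\begin{align}\label{e:Boot}
P\le3C_0,\qquad\int\zeta(z_j/\eps)\,d\mu\ge m_*/2,\qquad|b_j|\le\eps^2 .
\end{align}
These quantities are continuous in time. By \eqref{e:Free}, the inequalities are strict whenever $A\le1$ and $|c_j|\le2\eps^3$. We will prove these last two bounds on $[s,t_1]$, and this will show that $t_1=s'$.

By \eqref{e:Boot}, the restriction of $\mu$ to $\{d\ge2\eps\}$ is $C$-admissible. Lemma \ref{L:Cover}(c) then gives
\begin{align}\label{e:Annulus}
\mu(\{2\eps\le|z_j|\le r\})\le C_2r^2\qquad\text{for }2\eps\le r\le1 .
\end{align}
We fix $C_1\ge2\cdot6^4C_2$, large enough that \eqref{e:Close} holds at time $0$, where $\xi=0$.

\medskip\noindent\textbf{Step 1: The cores stay concentrated.}
Use the test function $\psi=|z_j|^2\zeta(z_j/3\eps)$ and write $B=\{|z_j|\le3\eps\}$. We have $|H_\psi|\le C$, and $H_\psi=-1/(2\pi)$ on $B\times B$ off the diagonal. By \eqref{e:Boot} and \eqref{e:Annulus},
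\begin{align*}
\iint_{B\times B,\ x\ne y}d\mu\,d\mu
&\ge\iint_{B\times B}\frac{|x-y|^2}{36\eps^2}\,d\mu\,d\mu\\
&=\frac1{18\eps^2}\Big(\mu(B)\int_B|z_j|^2d\mu-\Big|\int_Bz_j\,d\mu\Big|^2\Big)
\ge\frac{m_*V_j}{36\eps^2}-C\eps^2 .
\end{align*}
The other pairs with both points in $\{|z_j|\le12\eps\}$ contribute at most $C\eps^2$. By \eqref{e:Annulus},
\[
\int_{|z_j|\ge12\eps}\frac{d\mu}{|z_j|}\le C,\qquad\int|\nabla\psi|\,d\mu\le C(V_j^{1/2}+\eps^3).
\]
So the remaining pairs and the term $\partial_t\psi=-x_j'\cdot\nabla\psi$ contribute at most $C(V_j^{1/2}+\eps^3)$. The defect contributes a nonpositive amount on $B$, and at most $C\eps^4$ elsewhere by \eqref{e:Defect}. Young's inequality now gives $V_j'\le-c\eps^{-2}V_j+C\eps^2$ with $c>0$. Hence
\begin{align}\label{e:V}
V_j\le C_3\eps^4\quad\text{on }[s,t_1].
\end{align}
In particular, $\mu(\{\eps/2\le|z_j|\le3\eps\})\le C\eps^2$. Thus the restrictions of both $\mu$ and $\rho$ to $\{d\ge\eps/2\}$ are $C$-admissible.

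\medskip\noindent\textbf{Step 2: General test functions.}
Let $W=\sup_{[s,t_1]}(1+A+\eps^{-3}\sum_j|c_j|)$. We claim that for every $g\in C_c^2$,
\begin{align}\label{e:General}
|\innp{\xi,g}|\le CW\Big(\norm g_t+\eps^3L\sum_j|\nabla g(x_j)|\Big).
\end{align}
Let $g_j=\zeta(z_j/3\eps)(g-g(x_j))$. On $\{|z_j|\le6\eps\}$ we have $\eps^3|\nabla g|+\eps^4|\nabla^2g|\le C\norm g_t$. Hence $g-\sum_jg_j$ belongs to $\mathcal T_t$ and has norm at most $C\norm g_t$, and $|\int g_j\,d\rho|\le C\norm g_t$. Taylor's formula and \eqref{e:V} give $|\int g_j\,d\mu-b_j\cdot\nabla g(x_j)|\le C\norm g_t$. The bound on $b_j$ in \eqref{e:Free} now gives \eqref{e:General}.

\medskip\noindent\textbf{Step 3: The velocities.}
We separate near and far interactions by the symmetric cutoff
\[
\theta(x,y)=\zeta\Big(\frac{4(x-y)}{\om((x+y)/2)}\Big).
\]
It equals $1$ for $|x-y|\le\om(x)/5$ and $0$ for $|x-y|\ge\om(x)$. Let $k_x(y)=K(x-y)(1-\theta(x,y))$, so that $|\nabla^lk_x(y)|\le C(|x-y|+\om(x))^{-1-l}$ for $l\le2$.

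Fix $x$ with $d(x)\ge\eps$, and let $g(y)=k_x(y)\zeta(\eps^3(x-y))$. Then $|k_x-g|\le C\eps^3\le C\om(x)$. Since $\om(y)\le\om(x)+|x-y|$,
\[
\norm g_t\le C\int_{|x-y|\le3\eps^{-3}}\frac{\om(y)\,dy}{(|x-y|+\om(x))^2}\le CL\om(x).
\]
For the last inequality, note that $\om(y)\le C\om(x)$ where $d(y)\ge d(x)/2$. Elsewhere $|x-y|\ge d(x)/2$, and by \eqref{e:omega} that region contributes at most $C\eps^3L/d(x)^2$. Also $\eps^3|\nabla g(x_j)|\le C\om(x)$. So \eqref{e:General} gives $|\innp{\xi,k_x}|\le CWL\om(x)$.

Let $u_0(x)$ be the average of $K*f$ against a fixed mollifier centered at $x$ and of width $\om(x)$. The log-Lipschitz bound and \eqref{e:omega} give
\[
|u_0-K*f|\le CL\om,\qquad|\nabla u_0|\le CL,\qquad|\nabla^2u_0|\le CL/\om .
\]
Set $u=u_0+\sum_jm_jK(z_j)$. Since $|\innp{\rho,k_x}-K*\rho(x)|\le C\om(x)$, we obtain
\begin{align}\label{e:Velocity}
|\innp{\mu,k_x}-u(x)|+|\innp{\rho,k_x}-u(x)|\le CWL\om(x)\qquad\text{if }d(x)\ge\eps .
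\end{align}

\medskip\noindent\textbf{Step 4: Transport of test functions.}
Let $q=\sum_jm_j/(2\pi|z_j|^2)$. On $\{d\ge\eps/2\}$ we have, using the operator norm for $\nabla u$,
\begin{align}\label{e:u}
\begin{gathered}
|\nabla u|\le q+CL,\qquad\om|\nabla^2u|\le C(q+L),\qquad|\dv u|\le CL,\\
(\partial_t+u\cdot\nabla)\log\om\ge\tfrac32q-C .
\end{gathered}
\end{align}
The last inequality is the reason for our choice of $\om$. It is clear where $d$ exceeds a small constant. Closer to $x_j$, the radial derivative of $\log\om$ is at most $-7/(4|z_j|)$, while $u-x_j'=m_jK(z_j)+O(1)$. So the left side is at least $\frac74q-C/|z_j|-C\ge\frac32q-C$.

Fix $t\in[s,t_1]$ and $\varphi_t\in\mathcal T_t$. The field $u-x_j'$ points strictly into the $j$th core along its boundary. We can therefore solve $\partial_\tau\varphi+u\cdot\nabla\varphi=0$ backward on $[s,t]$, giving $\varphi$ the value that $\varphi_t$ takes on a core along every trajectory that enters that core. Then $\varphi_\tau\in\mathcal T_\tau$. We claim that
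\begin{align}\label{e:Transport}
\norm{\varphi_\tau}_\tau\le C\norm{\varphi_t}_t .
\end{align}
Let $S$ be the set of points at time $\tau$ whose trajectories stay in $\{d\ge\eps\}$ up to time $t$, and let $X$ be the flow of $u$ from $\tau$ to $t$. Off $S$ we have $G_{\varphi_\tau}=0$. Along a trajectory starting in $S$, \eqref{e:u} shows that $G_1=\om|\nabla\varphi|$ and $G_2=\om^2|\nabla^2\varphi|$ satisfy
\[
G_1'\ge(q/2-CL)G_1,\qquad G_2'\ge-CLG_2-C(q+L)G_1 .
\]
So $(G_2+C'G_1)'\ge-CL(G_2+C'G_1)$ for a large constant $C'$. As $L(t-\tau)\le1$, we get $G_{\varphi_\tau}\le CG_{\varphi_t}\circ X$ on $S$.

Next, let $e$ be the distance from such a trajectory to a second one. While $e\le\om$, we have $e\le d/100$ and hence $e'\le(\frac32q+CL)e$, so that $(e/\om)'\le CLe/\om$. It follows that, for a constant $c>0$, $X$ maps $B(x,c\,\om(\tau,x))$ into $B(X(x),\om(t,X(x)))$ for every $x\in S$. It changes areas there by a bounded factor.

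Now let $\gamma$ be $1$-admissible at time $\tau$. The balls $B(x,c\,\om(\tau,x))$ with $x\in S$ and $X(x)\in B(y,\om(t,y))$ are mapped into $B(y,3\om(t,y))$, so their union has area at most $C\om(t,y)^2$. By Lemma \ref{L:Cover}(c), $X_\#(\gamma|_S)$ is $C$-admissible at time $t$. Parts (a) and (b) of that lemma then give \eqref{e:Transport}.

\medskip\noindent\textbf{Step 5: The bound on $A$.}
With $\varphi$ as in Step 4, \eqref{e:Weak} and the symmetry of $\theta$ give
\[
\frac d{d\tau}\int\varphi\,d\mu=\int\nabla\varphi(x)\cdot\big(\innp{\mu,k_x}-u(x)\big)\mu(dx)+\iint\theta H_\varphi\,d\mu\,d\mu-\int\nabla^2\varphi:dD_\tau .
\]
Only points $x$ with $d(x)\ge0.9\eps$ contribute. By \eqref{e:Velocity} and Lemma \ref{L:Cover}(a), the first term is bounded by $CWL\norm{\varphi_\tau}_\tau$. By \eqref{e:Defect} and the same lemma, the other two are bounded by
\begin{align}\label{e:Near}
C\int\mu\big(B(x,\om(x))\big)\,|\nabla^2\varphi|^\sharp(x)\,\mu(dx)\le C\int_{d\ge\eps/2}(\om^2|\nabla^2\varphi|)^\sharp\,d\mu\le C\norm{\varphi_\tau}_\tau .
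\end{align}
The same estimates hold for $\rho$. Subtracting, integrating in time and using \eqref{e:Transport}, we find
\begin{align}\label{e:A}
A(t)\le CA(s)+C\delta W .
\end{align}

\medskip\noindent\textbf{Step 6: The bound on $c_j$.}
Now let $\psi$ be a component of $z_j\zeta(z_j/2)$. It is affine on each disc $B_2(x_i)$. Hence $\partial_t\psi\in\mathcal T_t$, with norm at most $C\eps^3$. The terms containing $\theta H_\psi$ or $D$ are at most $C\eps^6$, as in \eqref{e:Near}. The rest of $\frac d{dt}\innp{\xi,\psi}$ is
\[
\int\innp{\xi,g_x}\,(\mu+\rho)(dx),\qquad g_x(y)=(1-\theta(x,y))H_\psi(x,y).
\]
We bound $g_x$ uniformly in $x$. For $l\le2$ we have $|\nabla^lg_x(y)|\le C(|x-y|+\om(x))^{-l}$ if $|x-y|\le1$, and $|\nabla^lg_x(y)|\le C$ otherwise. When $d(y)<1$ the bound $C$ always holds, because $H_\psi$ vanishes on $B_2(x_i)\times B_2(x_i)$. When $|y-x_j|\ge8$ we have $|\nabla^lg_x(y)|\le C|y-x_j|^{-1-l}$.

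Cut $g_x$ off at distance $\eps^{-3}$ from $x_j$, which changes it by at most $C\eps^3$. The resulting function has norm at most $C\eps^3L$, so \eqref{e:General} gives $|\innp{\xi,g_x}|\le CW\eps^3L$. Therefore
\begin{align}\label{e:c}
|c_j(t)|\le\eps^3+C\delta W\eps^3 .
\end{align}

\medskip\noindent\textbf{Step 7: Conclusion.}
By \eqref{e:A} and \eqref{e:c}, $W\le C+C\delta W$. For $\delta$ small this gives $W\le C$, and then $A\le1$ and $|c_j|\le2\eps^3$. So $t_1=s'$.

Let primes denote the quantities defined with $\eps'=\Gamma\eps$, where $\Gamma\ge2$. We have $\mathcal T'_t\subset\mathcal T_t$, and $\om\le C\Gamma^{-3}\om'$ on $\{d\ge\eps'\}$. For large $\Gamma$ it follows that $A'\le C\Gamma^{-3}A\le\delta$. By \eqref{e:V} and \eqref{e:Annulus},
\[
V_j'\le C_3\eps^4+6^4C_2(\eps')^4\le C_1(\eps')^4
\]
for large $\Gamma$. Finally, $|c_j|\le2\eps^3\le(\eps')^3$. We choose $\eps_*$ last. \qed

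\medskip

It remains to prove the covering lemma used above.

\begin{lemma}\label{L:Cover}
Let $G\ge0$ be continuous and let $\gamma$ be $1$-admissible. Then:
\begin{enumerate}
\item[(a)] $\int G^\sharp\,d\gamma\le C\int G^\sharp\,dx$;
\item[(b)] $\int G^\sharp\,dx\le C\sup\int G\,d\gamma'$, the supremum being over $1$-admissible $\gamma'$;
\item[(c)] $\gamma(S)\le C(c)\,|\bigcup_{x\in S}B(x,c\,\om(x))|$ for Borel sets $S$ and $0<c\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Vitali's lemma, the plane is covered by balls $B_i=B(y_i,\om(y_i))$ with the $\frac15B_i$ disjoint. Since $|\nabla\om|\le1/100$, the balls $4B_i$ have bounded overlap. Let $\Sigma=\sum_i\om(y_i)^2\sup_{3B_i}G$. The left sides of (a) and (b) are at most $C\Sigma$. Since $G^\sharp\ge G(y)$ on $B(y,\om(y)/2)$, we have $\Sigma\le C\int G^\sharp dx$, which gives (a). For any points $y_i'\in3B_i$, the measure $\sum_i\om(y_i)^2\delta_{y_i'}$ is $C$-admissible, which gives (b). For (c), apply Vitali's lemma to the balls $B(x,c\,\om(x))$, $x\in S$, and use $\gamma(B(x,5\om(x)))\le C\om(x)^2$.
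\end{proof}

\section{Densities that are absorbed before they blow up}\label{S:Tame}

\noindent We call a regular measure \emph{tame} if it is the initial value of a solution that is regular on $[0,T]$ for every $T$. By Proposition \ref{P:Regular}, finite sums of Dirac masses are tame.

\begin{theorem}\label{T:Tame}
Every nonnegative $g\in L^1$ is the limit, in total variation, of tame measures having at least one atom.
\end{theorem}

We may assume that $g=\sum_{i=1}^I\lambda_i\one_{Q_i}$, where $I\ge1$, the $Q_i\subset B_R(0)$ are disjoint squares, and $\lambda_1>\dots>\lambda_I>0$. Fix $\eta>0$. Choose times $0=s_0<s_1<\dots<s_I$, with $s_i<1/(\lambda_i+\eta)$ so close to $1/(\lambda_i+\eta)$ that
\begin{align}\label{e:si}
1-\frac{s_i\eta}{1-s_i\lambda_i}<\eta .
\end{align}
Let $\mathcal C$ be the set of regular measures $f_0+\alpha_0$ supported in $\overline B_R(0)$ with $f_0\le\sum_i(\lambda_i+\eta)\one_{Q_i}$.

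For data in $\mathcal C$ we define the \emph{pruned evolution} as follows. For $k=1,\dots,I$, solve $(AG_0)$ on $[s_{k-1},s_k]$ by Proposition \ref{P:Regular}. Then, at time $s_k$, delete the part of the density that originated in $Q_k$. Atoms are never deleted.

Write $Y_k$ for the composition of the backward maps from time $s_k$ to time $0$, and $E_k$ for its range. By \eqref{e:Lagrangian}, the density at $x$ just before the $k$th deletion is $f_0(a)/(1-s_kf_0(a))$ if $a=Y_k(x)\in Q_k\cup\dots\cup Q_I$, and is zero otherwise. Since $s_k(\lambda_k+\eta)<1$, each step lies within the time of existence. We also have $(Y_k)_\#dx\le dx$ and
\begin{align}\label{e:Area}
(Y_k)_\#\,dx=(1-s_kf_0)\one_{E_k}\,dx\quad\text{on }Q_k .
\end{align}

The next lemma computes how much of $Q_k$ is absorbed by atoms that disappear into the density in a weak limit.

\begin{lemma}\label{L:Pruned}
Let $f_0^n+\alpha_0^n\to f_0+\alpha_0$ narrowly in $\mathcal C$, and let $f_0^n\to\bar f$ weak-$*$ in $L^\infty$. Suppose that $\bar f=f_0$ on $Q_1\cup\dots\cup Q_{k-1}$. Then
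\begin{align}\label{e:Absorbed}
|(Q_k\cap E_k^n)\setminus E_k|\to0,\qquad
\int_{(Q_k\cap E_k)\setminus E_k^n}(1-s_kf_0^n)\to s_k\int_{Q_k\cap E_k}(f_0-\bar f).
\end{align}
In particular, if $\bar f=f_0$ on $Q_k$ as well, then $\one_{E_k^n}\to\one_{E_k}$ in $L^1(Q_k)$.
\end{lemma}
\begin{proof}
We use the following consequence of Lusin's theorem. Suppose that $Y^n\to Y$ and $\Psi^n\to\Psi$ locally in measure, and that $Y^n_\#dx\le dx$. Then $\Psi^n\circ Y^n\to\Psi\circ Y$ locally in measure.

We argue by induction on $k$. The inductive hypothesis is that the states just after time $s_{k-1}$ converge narrowly and that $Y^n_{k-1}\to Y_{k-1}$ locally in measure. This is trivial for $k=1$. By Lemma \ref{L:Stability}, below, the states just before time $s_k$ converge, and $Y_k^n\to Y_k$ locally in measure.

As $|Y_k^n(x)|\ge|x|$ for $|x|>R$, it follows that $(Y^n_k)_\#dx\to(Y_k)_\#dx$ weak-$*$ in $L^\infty$. By \eqref{e:Area},
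\[
(1-s_kf_0^n)\one_{E_k^n}\to(1-s_kf_0)\one_{E_k}\quad\text{weak-$*$ in }L^\infty(Q_k).
\]
On $Q_k$, the factor $1-s_kf_0^n$ is bounded below by a positive constant. Integrating over $Q_k\setminus E_k$ gives the first limit in \eqref{e:Absorbed}. Integrating over $Q_k\cap E_k$, and subtracting from the integral of $1-s_kf_0^n$ over the same set, gives the second.

To continue the induction when $\bar f=f_0$ on $Q_k$, we must show that the deleted measures converge. The integral of $\varphi\in C_b$ against the $n$th one is
\begin{align}\label{e:Deleted}
\int_{Q_k\cap E_k^n}\varphi\circ(Y_k^n)^{-1}\,f_0^n .
\end{align}
Let $\Psi=\varphi\circ Y_k^{-1}$ on $E_k$, and $\Psi=0$ elsewhere. By \eqref{e:Area},
\[
\int_{Q_k\cap E_k^n}|\varphi\circ(Y_k^n)^{-1}-\Psi|\le C\int_{B_R(0)}|\varphi-\Psi\circ Y_k^n|\to0 .
\]
Since $\one_{E_k^n}\to\one_{E_k}$ in $L^1(Q_k)$, \eqref{e:Deleted} tends to $\int_{Q_k\cap E_k}\Psi f_0$, as required.
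\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:Tame}}]
Let $\alpha$ be a finite sum of Dirac masses in $\overline B_R(0)$. For $0\le f_0\le g$, run the pruned evolution from $f_0+\alpha$ and set
\[
\mathcal F_\alpha(f_0)=\sum_k\lambda_k\one_{Q_k\setminus E_k}.
\]
This maps the convex, weak-$*$ compact and metrizable set $\{0\le f_0\le g\}$ into itself. It is continuous by Lemma \ref{L:Pruned}, so it has a fixed point $f_0$.

A fixed point vanishes on each $Q_k\cap E_k$. Hence nothing is ever deleted, and the pruned evolution is a true regular solution. At time $s_I$ it is a finite sum of Dirac masses. Thus $f_0+\alpha$ is tame. It remains to choose $\alpha$ so that the sets $Q_k\cap E_k$ are small.

Let $\eta_k=\eta\one_{Q_k\cup\dots\cup Q_I}$, with $\eta_{I+1}=0$, and let $\beta$ be a finite sum of Dirac masses in $\overline B_R(0)$. We claim that $\eta_k$ has a narrowly open neighborhood $U_k(\beta)$ with the following property. If $\beta'\in U_k(\beta)$ is a finite sum of Dirac masses in $\overline B_R(0)$, then every fixed point of $\mathcal F_{\beta+\beta'}$ satisfies
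\begin{align}\label{e:Small}
|Q_k\cap E_k|<\eta|Q_k| .
\end{align}
Otherwise there are $\beta^n\to\eta_k$ and fixed points $f_0^n$ that violate \eqref{e:Small}. Pass to a subsequence with $f_0^n\to\bar f$ weak-$*$. The initial data converge to $(\bar f+\eta_k)+\beta\in\mathcal C$, and Lemma \ref{L:Pruned} applies. Being a fixed point, $f_0^n$ equals $\lambda_k$ on $Q_k\setminus E_k^n$. So \eqref{e:Absorbed} gives
\[
|Q_k\cap E_k^n|\to\Big(1-\frac{s_k\eta}{1-s_k\lambda_k}\Big)|Q_k\cap E_k| ,
\]
where $E_k$ belongs to the limiting datum. By \eqref{e:si} this is less than $\eta|Q_k|$, a contradiction.

We now choose finite sums of Dirac masses $\alpha_1,\dots,\alpha_I$ in turn, with $\alpha_k$ supported in $Q_k$ and of mass $\eta|Q_k|$. We take $\alpha_k$ so close narrowly to $\eta\one_{Q_k}$ that
\[
\alpha_l+\dots+\alpha_k+\eta_{k+1}\in U_l(\alpha_1+\dots+\alpha_{l-1})\quad\text{for all }l\le k .
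\]
This is possible because these conditions are open and hold with $\eta\one_{Q_k}$ in place of $\alpha_k$. For $\alpha=\sum_k\alpha_k$, a fixed point $f_0$ satisfies \eqref{e:Small} for every $k$. Therefore
\[
\norm{f_0+\alpha-g}_{TV}\le\eta\sum_k(\lambda_k+1)|Q_k| ,
\]
and $\eta>0$ was arbitrary.
\end{proof}

The proof of Lemma \ref{L:Pruned} relied on the following stability property, in which the number of atoms may tend to infinity.

\begin{lemma}\label{L:Stability}
Let $\rho^n$ and $\rho$ be solutions on $[0,T]$ given by Proposition \ref{P:Regular}, with $\rho_0^n\to\rho_0$ narrowly. Then $\rho^n\to\rho$ in $C([0,T];\mathcal M)$, and $Y^n_T\to Y_T$ locally in measure.
\end{lemma}
\begin{proof}
The first assertion follows from Lemma \ref{L:Compact} and Theorem \ref{T:WS}. The kernel $K$ is the sum of a bounded continuous kernel and one of arbitrarily small $L^1$ norm. Hence $v^n\to v$ in $L^1([0,T]\times B_r(0))$ for every $r$.

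Let $Z^n_s(x)$ be the trajectory of $v^n$ with $Z^n_T(x)=x$. Since $\dv v^n\le0$, we have $(Z_s^n)_\#dx\le dx$. Thus
\[
e_{n,r}(x)=\int_0^T\big(|v^n-v|\one_{B_r(0)}\big)(s,Z_s^n(x))\,ds
\]
tends to $0$ in $L^1(dx)$. Every subsequence has a further subsequence along which $e_{n,r}(x)\to0$ for almost every $x$ and all integers $r$. Fix such an $x$ that is not an atom of $\rho_T$. The field $v$ is log-Lipschitz in a tube around its backward trajectory from $(T,x)$. Osgood's lemma shows that $Z^n_s(x)$ stays in this tube for large $n$ and converges to that trajectory.
\end{proof}

\section{The vanishing viscosity limit for all time}\label{S:VV}

\noindent Fix $\Lambda>0$ and let $t_0=1/\Lambda$. Let $\mathcal X$ be either of the spaces
\[
\{\rho_0\in L^1(\R^2):0\le\rho_0\le\Lambda\},\qquad\{\Lambda\one_\Omega:|\Omega|<\infty\}.
\]
Both are complete for the $L^1$ metric.

\begin{theorem}\label{T:Main}
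There is a dense $G_\delta$ subset of $\mathcal X$ whose elements $\rho_0$ have the following properties.
\begin{enumerate}
\item[(i)] For every $T<\infty$, $(AG_0)$ has exactly one solution $\rho^0$ on $[0,T]$ in the sense of Definition \ref{D:Solution}, and its defect measure is zero.
\item[(ii)] Let $\nu_n\ge0$ with $\nu_n\to0$, and let $\rho_0^n\to\rho_0$ in $\mathcal M$. Any solutions $\rho^n$ to $(AG_{\nu_n})$ with initial values $\rho_0^n$ converge to $\rho^0$ in $C([0,T];\mathcal M)$, for every $T<\infty$.
\item[(iii)] $T_\nu\to T_0=t_0$ as $\nu\to0$. For every $T>T_0$, the measure $\rho^0_t$ has atoms for a set of $t\in(T_0,T)$ of positive measure.
\end{enumerate}
\end{theorem}

Call $\rho_0\in\mathcal X$ \emph{good} if it has an inviscid solution that is bounded on $[0,t]$ for each $t<t_0$, has uniformly bounded support on $[0,t_0]$, and equals at time $t_0$ a tame measure with at least one atom. We extend it past $t_0$ by the regular solution.

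\begin{prop}\label{P:Good}
Good data are dense in $\mathcal X$ and satisfy {\rm(i)}.
\end{prop}
\begin{proof}
For (i), apply Theorem \ref{T:WS} on $[0,t]$ for $t<t_0$, pass to $t_0$ by continuity, and apply it again from $t_0$ on.

To prove density, we first run the equation backward from a regular measure $S$ prescribed at time $t_0$. Let $S_r$ be a mollification of $S$. Backward in time the equation is repulsive, and smooth, compactly supported, nonnegative data have a global classical solution \cite{BLL}. Along trajectories it equals $S_r/(1+(t_0-t)S_r)$, which is at most $1/(t_0-t)$. Its velocity is therefore at most $C(t_0-t)^{-1/2}$, so the supports are bounded uniformly in $r$. At time $0$, the square of its $L^2$ norm is
\[
\int h(S_r),\qquad h(s)=\frac{s^2}{1+t_0s},\qquad0\le h'\le\Lambda .
\]
Letting $r\to0$ by Lemma \ref{L:Compact}, we obtain a solution $\rho^S$ on $[0,t_0]$ with $\rho^S_{t_0}=S$ and $\rho^S_t\le1/(t_0-t)$. In particular $\rho_0^S\le\Lambda$. For every nonnegative $g\in L^1$,
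\begin{align}\label{e:L2}
\norm{\rho^S_0}_{L^2}^2\le\int h(g)+\Lambda\norm{S-g}_{TV}.
\end{align}

Now let $\rho_0\ge0$ be nonzero and compactly supported, with $\norm{\rho_0}_{L^\infty}<\Lambda$. Let $g$ be the value at time $t_0$ of its bounded solution. By Lemma \ref{L:Compact} and the backward uniqueness in Theorem \ref{T:WS},
\begin{align}\label{e:Back}
S_n\to g\text{ narrowly}\quad\Longrightarrow\quad\rho_0^{S_n}\to\rho_0\text{ narrowly}.
\end{align}

For the first space, such $\rho_0$ are dense. Take $S_n\to g$ from Theorem \ref{T:Tame}, so that the $\rho_0^{S_n}$ are good. By \eqref{e:Lagrangian}, $\int h(g)=\norm{\rho_0}_{L^2}^2$. Hence \eqref{e:L2} and \eqref{e:Back} give $\rho_0^{S_n}\to\rho_0$ strongly in $L^2$. The masses converge too, so the convergence holds in $L^1$.

For patches, first observe that $\rho_0^S$ is a patch when $S$ is purely atomic. Indeed, for $t<t_0$ the solution $\rho^S$ is the one in Proposition \ref{P:Regular}. For $\Lambda'<\Lambda$, the part of $\rho^S_t$ coming from $\{\rho_0^S\le\Lambda'\}$ has constant mass and stays bounded as $t\uparrow t_0$. Its limit points are absolutely continuous and dominated by $S$, so that mass is zero.

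Given a bounded set $\Omega$ of positive measure and $0<\kappa<1$, apply \eqref{e:Back} with $\rho_0=(1-\kappa)\Lambda\one_\Omega$ and with $S_n$ finite sums of Dirac masses. We obtain good patches $\Lambda\one_{\Omega_n}$ for which both $|\Omega_n|$ and $|\Omega_n\cap\Omega|$ tend to $(1-\kappa)|\Omega|$. So $|\Omega_n\triangle\Omega|\to\kappa|\Omega|$, and $\kappa$ is arbitrary.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:Main}}]
For an integer $k\ge1$, let $w_k(\rho_0)$ be the supremum of
\[
\max_{t\le k}\dist(\rho_t,\tilde\rho_t)+\tr D([0,k]\times\R^2)
\]
over all pairs of inviscid solutions $(\rho,D)$, $(\tilde\rho,\tilde D)$ on $[0,k]$ with initial value $\rho_0$. By Lemma \ref{L:Compact}, $w_k$ is upper semicontinuous. It vanishes at good data. So $\mathcal U_k=\{w_k<1/k\}$ is open and dense in $\mathcal X$.

Every solution on $[0,T]$ extends to $[0,k]$ for $k>T$, by Lemma \ref{L:Compact}. Hence (i) holds on $\bigcap_k\mathcal U_k$. Property (ii) follows from (i) and Lemma \ref{L:Compact}, since all limit points of $(\rho^n)$ equal $\rho^0$.

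For (iii), fix $T>t_0$ and a good datum $\bar\rho_0$. Choose $R$ so that its solution $\bar\rho$ is supported in $B_{R/2}(0)$, and let $\varphi=|x|^2\zeta(x/R)$. Then $H_\varphi=-1/(2\pi)$ on $B_R(0)\times B_R(0)$ off the diagonal. So a solution to $(AG_\nu)$ of mass $M$ that has no atoms for almost every $t\le T$ satisfies
\begin{align}\label{e:Virial}
\int\varphi\,d\rho_T-\int\varphi\,d\rho_0+\frac{TM^2}{2\pi}\le C\nu MT+CM\int_0^T\rho_t(\{|x|\ge R\})\,dt .
\end{align}
This inequality is preserved under convergence of $\nu$ and convergence in $C([0,T];\mathcal M)$. It fails for $\bar\rho$: the right side is zero, and the left side is $\frac1{2\pi}\int_{t_0}^T\sum_jm_j(t)^2dt>0$.

Since $\bar\rho_0$ satisfies (ii), there are a neighborhood of $\bar\rho_0$ and a $\nu_0>0$ such that no solution with $\nu\le\nu_0$ starting in this neighborhood is free of atoms for almost every $t\le T$. For data in this neighborhood, $T_\nu\le T$ when $\nu\le\nu_0$.

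Let $\mathcal V_k$ be the union of these neighborhoods over all good data, with $T=t_0+1/k$. It is open and dense. On $\bigcap_k\mathcal V_k$ we have $\limsup_{\nu\to0}T_\nu\le t_0$. On the other hand, $T_\nu\ge T_0\ge t_0$ by Proposition \ref{P:Lifespan}. The bound in that proposition and (ii) show that $\rho^0$ has no atoms before $T_0$. Thus (i)--(iii) hold on $\bigcap_k(\mathcal U_k\cap\mathcal V_k)$, which is a dense $G_\delta$ set by Baire's theorem.
\end{proof}

\begin{remark}
Taking $\nu_n=0$ and $\rho_0^n$ atomic in {\rm(ii)} gives the mean-field limit of sticky Newtonian particles for all time, from any initial configurations converging to $\rho_0$. By the proof of Lemma \ref{L:Compact}, {\rm(ii)} also holds when the kernel is regularized as there, with the regularization and the viscosity removed at unrelated rates.
\end{remark}

\section{Concluding Remarks}

\noindent Some restriction on the data is needed for the convergence $T_\nu\to T_0$. For a radial solution, the mass $m(t,s)$ in the disc of area $s$ satisfies $\partial_tm=4\pi\nu s\,\partial_s^2m+m\,\partial_sm$. Comparison with $s/(T_*-t)$, where $1/T_*=\sup_sm(0,s)/s$, bounds the velocity and gives $T_\nu\ge T_*$ for all $\nu>0$. For an annular patch, $T_*>T_0$.

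Our notion of genericity is that of Baire category in $L^1$, and Theorem \ref{T:Main} does not decide the limit for a prescribed smooth density. For smooth data it gives an approximate statement: in the first of the two spaces each $\mathcal U_k$ is open and dense, so it contains a dense set of smooth densities. For these, all vanishing viscosity limits agree to within $1/k$ on $[0,k]$. We have not proved a version of the theorem in a topology as strong as that of $C^0$. Nor have we treated higher dimensions, where $H_\varphi$ is unbounded and Definition \ref{D:Solution} has no direct counterpart.

\end{document}
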